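\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Hecke systems in higher genus]{Hecke systems of harmonic Maass functions and a characterization of modular curves of higher genera}
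\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon, Kang and Kim proved replication formulas for the Niebur--Poincar\'e series of $\G_0(N)$ and its Atkin--Lehner extensions. We determine the exact range of these formulas. They hold, in any genus, for every group of width one that contains some $\G_0(N)$ and whose function field is generated by rational $q$-series. They hold for no other cofinite Fuchsian group of width one. In positive genus the converse needs no group at all: if the canonical harmonic functions of a pointed compact Riemann surface form a Hecke system in some formal parameter $q$, then the surface is one of these modular curves and $q=e^{2\pi i\tau}$.
\end{abstract}
\maketitle

\section{Introduction}

The replication formulas of Monstrous moonshine \cite{CN} express the Faber polynomials of a Hauptmodul as Hecke-like sums of other functions, its replicates. Koike \cite{Koike} proved them for the genus zero groups $N+S$, generated by $\G_0(N)$ and the Atkin--Lehner involutions $W_Q$ with $Q\in S$. Ferenbaugh \cite{Fer} treated the groups of $n|h$-type, and Cummins and Norton \cite{CuN} showed that all Hauptmoduls of moonshine type with rational coefficients are replicable. Jeon, Kang and Kim \cite[Theorems 1.1 and 1.3]{JKK} found that for the groups $N+S$ the genus plays no role, once Faber polynomials are replaced by harmonic Maass functions. The purpose of this paper is to find all groups, and all curves of positive genus, for which such formulas hold.

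Let $X$ be a compact Riemann surface of genus $g$, let $P\in X$, and let $q$ be a formal local parameter at $P$. For each $n\geq1$ there is a unique harmonic function $J_n$ on $X\setminus\{P\}$ whose expansion at $P$ has the form
\begin{equation}\label{exp}
J_n=q^{-n}+\sum_{\ell\geq1}\left(c(n,\ell)q^\ell+c(n,-\ell)\bar q^{\ell}\right).
\end{equation}
Its holomorphic part is $J_n^+=q^{-n}+\sum_{\ell\ge1}c(n,\ell)q^\ell$. We put $J_0=1$ and $e(x)=e^{2\pi ix}$, and we regard series in $q=e(\tau)$ as functions of $\tau$. We also write
$$T^x\tau=\tau+x,\qquad V_d\tau=d\tau,\qquad f|U_d^*(\tau)=\sum_{j \bmod d}f\left(\frac{\tau+j}{d}\right).$$

A discrete subgroup $\G\subset{\rm PSL}_2(\R)$ of finite covolume has {\it width one} if the stabilizer of $\infty$ is $\G_\infty=\langle T\rangle$. We denote by $J_{\G,n}$ the functions \eqref{exp} of the triple $(X(\G),\infty,e(\tau))$. We say that $\G$ is of {\it rational moonshine type} if it has width one, contains some $\G_0(N)$, and $\C(X(\G))$ is generated over $\C$ by functions with rational Fourier coefficients. There is no condition on the genus.

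Every element of ${\rm PSL}_2(\R)$ that moves $\infty$ is uniquely of the form
$$[x,y,r]:\ \tau\mapsto x-\frac{r}{\tau-y}\qquad(x,y\in\R,\ r>0).$$
If it lies in a discrete group containing $\G_0(N)$, then $x,y,r\in\Q$. Let $\den x$ be the denominator of $x$.

\begin{df}
Let $\G$ be of rational moonshine type and $d\geq1$. We define the set
$$\G^{(d)}:=\G_\infty\ \cup\bigcup_{[x,y,r]\in\G,\ d\,\mid\,\den x}\G_\infty\,[dx,dy,d^2r]\,\G_\infty .$$
With $\Phi_s(u+iv)=2\pi\sqrt v\,I_{s-1/2}(2\pi v)e(-u)$, its Niebur--Poincar\'e series are
\begin{equation}\label{NP}
F^{(d)}_n(\tau,s):=\sum_{\g\in\G_\infty\backslash\G^{(d)}}\Phi_s(n\g\tau)\qquad(n\geq1,\ \re s>1).
\end{equation}
\end{df}

We have $\G^{(1)}=\G$. By Niebur \cite{Niebur}, $F_n^{(1)}$ continues analytically to $s=1$, where it equals $J_{\G,n}$ plus a constant.

\begin{thm}[{\it replication formula}]\label{rep}
Let $\G$ be of rational moonshine type. Each $F_n^{(d)}$ continues analytically to $s=1$. Its value there, with the constant term removed, is a harmonic Maass function $J_{\G,n}^{(d)}$ on a congruence subgroup, with an expansion of the form \eqref{exp}. For all $m,n\geq1$,
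\begin{equation}\label{repf}
J_{\G,n}|T(m)(\tau):=\sum_{d\mid m}J^{(d)}_{\G,n}|U^*_{m/d}(d\tau)=\sum_{d\mid(m,n)}d\,J^{(d)}_{\G,mn/d^2}(\tau).
\end{equation}
In particular, the $J_{\G,m}$ form a Hecke system: $J_{\G,m}=J_{\G,1}|T(m)$.
\end{thm}

For a prime $m=p$, \eqref{repf} is the $p$-plication formula. The next theorem identifies the replicates and shows that Theorem \ref{rep} contains the formulas of \cite{JKK}.

\begin{thm}\label{grp}
Let $\G$ be of rational moonshine type.
\begin{enumerate}
\item If $(d,6)=1$, then $\G^{(d)}$ is a group of rational moonshine type, and so $J^{(d)}_{\G,n}=J_{\G^{(d)},n}$.
\item Every group $N+S$ is of rational moonshine type. For such a group and every $d$, the set $\G^{(d)}$ is the group so denoted in \cite{JKK}.
\end{enumerate}
\end{thm}

Neither $2$ nor $3$ can be allowed in (1); see Remark \ref{23}. This is why we define replicates by sets.

\begin{exam}
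Let $\G=V_6^{-1}\G'V_6$, where $\G'$ is the commutator subgroup of ${\rm PSL}_2(\Z)$. This group has genus one and contains $\G_0(36)$, but it is not of the form $N+S$. Its function field is generated by $J_{\G,2}=j(6\tau)^{1/3}$ and $J_{\G,3}=(j(6\tau)-1728)^{1/2}$. One finds
\begin{align*}
J_{\G,5}&=J_{\G,2}J_{\G,3}=q^{-5}-244q-140482q^7-\cdots,\\
q\tfrac{d}{dq}J_{\G,1}^+&=-J_{\G,2}\,\eta(6\tau)^4=-q^{-1}-244q^5-\cdots-983374q^{35}-\cdots.
\end{align*}
Theorem \ref{rep} predicts $c(5,7)=5c(1,35)$, and indeed $983374=7\cdot140482$.
\end{exam}

For the converse we use only the holomorphic part of the case $n=1$ of \eqref{repf}, and we allow arbitrary replicates.

\begin{df}
The triple $(X,P,q)$ is {\it replicable} if there are formal Laurent series $f^{(d)}=q^{-1}+O(q)$ such that
$$J_m^+(\tau)=\sum_{d\mid m}f^{(d)}|U^*_{m/d}(d\tau)\qquad\text{for all }m\geq1.$$
\end{df}

\begin{thm}\label{fuchs}
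For a Fuchsian group $\G$ of finite covolume and width one, the following are equivalent.
\begin{enumerate}
\item $\G$ is of rational moonshine type.
\item Formula \eqref{repf} holds for some functions $J^{(d)}_{\G,n}$ of the form \eqref{exp} with $J^{(1)}_{\G,n}=J_{\G,n}$.
\item $(X(\G),\infty,e(\tau))$ is replicable.
\end{enumerate}
\end{thm}

Our last theorem assumes no group, no convergence and no arithmetic condition on the coefficients.

\begin{thm}\label{conv}
Let $X$ be a compact Riemann surface of genus $g\geq1$, let $P\in X$, and let $q$ be a formal local parameter at $P$. Then $(X,P,q)$ is replicable if and only if it is isomorphic to $(X(\G),\infty,e(\tau))$ for a group $\G$ of rational moonshine type.
\end{thm}

\begin{rmk}
(1) Replication by indices prime to the level was studied by Norton \cite{Nor2}, and it is noted in \cite{CuN} that this case extends to higher genus. Smith \cite{Smith} proposed another notion of replicates in higher genus. For Hecke operators on Rademacher sums and Maass--Poincar\'e series, see \cite{DF,BM}. Our proof of Theorem \ref{rep} rests on Selberg's identity for Kloosterman sums, whose connection with Hecke operators is classical \cite{Kuz}.

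(2) The genus zero counterpart of Theorem \ref{conv} is Norton's conjecture \cite{Nor1,CuN}, in which the series $q^{-1}+aq$ are exceptions. It is not the subject of this paper; see \cite{CG,Car,SS,CS} for work around it. The idea of building a group from the local solutions of $f(\sigma)=f(\tau)$ comes from Cummins and Gannon \cite{CG}, who start from modular equations. The linearization in Section 5 follows the classical treatment of commuting maps by Fatou and Julia.
\end{rmk}

In Section 2 we describe the double cosets of $\G$ and prove Theorem \ref{grp}. Section 3 proves Theorem \ref{rep}. In Section 4 we show that replicability makes translations and certain dilations of $\tau$ algebraic over $X$. Section 5 uses this to continue the inverse of $q$ analytically. Theorems \ref{fuchs} and \ref{conv} are proved in Section 6, from the poles of the generating function of the $J_n^+$.

\section{Double cosets of $\G$ and $\G^{(d)}$}

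We have $[x,y,r]^{-1}=[y,x,r]$ and $T^a[x,y,r]T^{-b}=[x+a,y+b,r]$. For a discrete group $\G$ in which the stabilizer of $\infty$ is $\G_\infty$, put
$$E_r=\{(x,y)\in(\R/\Z)^2:\ [x,y,r]\in\G\}.$$
This finite set is stable under $(x,y)\mapsto(y,x)$. Since $x=[x,y,r]\infty$, either coordinate determines the other one and $r$. The group $\hat\Z^\times$ acts on $\Q/\Z$, and the following condition governs the whole paper:
\begin{equation}\tag{R}\label{R}
\text{each $E_r$ lies in $(\Q/\Z)^2$ and is stable under $(x,y)\mapsto(ux,u^{-1}y)$ for all $u\in\hat\Z^\times$.}
\end{equation}

\begin{prop}\label{rat}
A group $\G$ of width one containing $\G_0(N)$ is of rational moonshine type if and only if it satisfies \eqref{R}.
\end{prop}

\begin{proof}
Let $\mathfrak F$ be the field of modular functions of all levels with cyclotomic coefficients. By \cite[\S6.2 and Theorem 6.23]{Shi}, ${\rm GL}_2(\mathbb A_f)$ acts on $\mathfrak F$ on the right, and ${\rm GL}_2(\Q)^+$ acts by substitution. An upper triangular $b\in{\rm GL}_2(\hat\Z)$ acts on a $\G_0(N)$-invariant function by applying $\det b\in\hat\Z^\times={\rm Gal}(\Q^{\rm ab}/\Q)$ to its coefficients, and the result is again $\G_0(N)$-invariant.

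Let $\g=[x,y,r]\in\G$ and $u\in\hat\Z^\times$. Put $\g'=[x',y',r]$, where $x',y'\in\Q$ represent $ux,u^{-1}y$. Representing $[x,y,r]$ by the matrix $T^x\sm0&-r\\1&0\esm T^{-y}$, we get
$$\g'=b_1\g b_2,\qquad b_1=T^{x'-ux}\sm u&0\\0&1\esm,\qquad b_2=\sm1&0\\0&u^{-1}\esm T^{u^{-1}y-y'},$$
with $b_1,b_2\in{\rm GL}_2(\hat\Z)$. Let $f\in\mathfrak F$ be $\G$-invariant, and let $\tilde f$ be its Galois conjugate under $u^{-1}$. Then
\begin{equation}\label{shim}
\tilde f\circ\g'=\tilde f^{\,b_1\g b_2}=f^{\g b_2}=f^{b_2}=\tilde f.
\end{equation}
If $\G$ is of rational moonshine type, \eqref{shim} shows that $\g'$ fixes generators of $\C(X(\G))$. Hence $\g'\in\G$.

Conversely, if \eqref{R} holds, then $\g'$ runs through $\G\setminus\G_\infty$. By \eqref{shim}, the field $\mathfrak F^\G$ is Galois stable, so it is spanned over $\Q^{\rm ab}$ by functions with rational coefficients. It generates $\C(X(\G))$, as one sees by taking traces from $\G_0(N)$ to $\G$ of weakly holomorphic functions with rational coefficients.
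\end{proof}

\begin{lem}\label{orb}
Assume \eqref{R}. Then $E_r$ is a disjoint union of sets of the following two kinds, where $(b,k)=1$:
\begin{enumerate}
\item[(a)] the $\hat\Z^\times$-orbit of $(\frac1k,\frac bk)$;
\item[(b)] the union of the orbits of $(\frac1k+\frac12,\frac bk)$ and $(\frac1k,\frac bk+\frac12)$, with $k$ odd.
\end{enumerate}
An orbit is determined by $\den x$.
\end{lem}

\begin{proof}
As $x$ and $y$ determine each other, they have the same stabilizer in $\hat\Z^\times$, that is, $\Q(e(x))=\Q(e(y))$. So their denominators are equal, or are $k$ and $2k$ with $k$ odd. In the second case the symmetry $(x,y)\mapsto(y,x)$ supplies the companion orbit. Finally, $\hat\Z^\times$ is transitive on the elements of $\Q/\Z$ with a given denominator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grp}]
Since $(\G^{(d)})^{(d')}=\G^{(dd')}$, we may assume that $d=p$ is prime.

(1) Let $p\geq5$ and $\Theta=\langle T^{1/p}\rangle$. Let $Y$ be the set of $[x,y,r]\in\G$ with $p\mid\den x$. Then $V_p^{-1}\G^{(p)}V_p=\Theta\cup\Theta Y\Theta$. By Lemma \ref{orb}, $\den x$ and $\den y$ contain the same power of $p$, so $Y^{-1}=Y$. We must show that $\delta=\g_1T^{i/p}\g_2$ lies in $\Theta\cup\Theta Y\Theta$ for all $\g_1,\g_2\in Y$ and $i\in\Z$.

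Write $\g_1=[x,y,r]$ with $p^j\,\|\,\den y$. For all but at most one $i_1$ modulo $p$, the number $y-i_1/p$ has the same denominator as $y$. It then equals $u^{-1}y$ in $\Q/\Z$ for some $u\in\Z_p^\times\subset\hat\Z^\times$ with $u\equiv1\pmod{p^{j-1}}$. Hence $ux=x+i'/p$ for some $i'$, and \eqref{R} gives $T^{i'/p}\g_1T^{i_1/p}\in\G$. Distinct classes $i_1$ give distinct classes $i'$, because the first coordinate determines the second. Likewise, for all but at most one $i_2$ modulo $p$, there is an $i''$ with $T^{i_2/p}\g_2T^{i''/p}\in\G$.

Writing $i=i_1+i_2$ in all possible ways, we obtain elements $T^{i'/p}\delta T^{i''/p}\in\G$ for at least $p-2\geq2$ classes $i'$. If $\delta\infty=\infty$, it follows that $\delta\in\Theta$. Otherwise $\delta\infty+i'/p$ is $p$-integral for at most one class $i'$, so one of these elements lies in $Y$.

Thus $\G^{(p)}$ is a group. It is discrete, since it lies in finitely many two-sided translates of $V_p\G V_p^{-1}$. It satisfies \eqref{R}, and by (2) it contains $\G_0(N)^{(p)}\supset\G_0(N)$. Proposition \ref{rat} applies.

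(2) Take $S$ to consist of all $Q$, including $1$, with $W_Q\in\G$. The elements of $\G\setminus\G_\infty$ are
$$\left[\frac ak,\,-\frac bk,\,\frac1{Qk^2}\right]\qquad\text{with } Q\in S,\quad \frac NQ\,\Big|\,k,\quad Qab\equiv1\!\!\pmod k .$$
So \eqref{R} holds. To form $\G^{(p)}$ we keep the terms with $p\mid k$, which forces $p\nmid Q$, and replace $k$ by $k/p$. The result is the same list for the group $N/(N,p)+\{Q\in S:p\nmid Q\}$, which is the group of \cite{JKK}.
\end{proof}

\begin{rmk}\label{23}
The group $\G=T^{1/2}{\rm PSL}_2(\Z)T^{-1/2}\supset\G_0(4)$ is of rational moonshine type. The discrete set $\G^{(2)}$ contains $T$ and $[0,0,4]$, so by Shimizu's lemma it is not a group.

Next, let $\G'$ be the preimage in $\G_0(2)+$ of the cyclic group $\langle\sm1&-1\\1&1\esm\rangle\subset{\rm PGL}_2(\mathbb F_3)$. This cyclic group is normalized by the diagonal matrices, so $\G=V_3^{-1}\G'V_3\supset\G_0(18)$ satisfies \eqref{R}. Here $\G^{(3)}$ consists of $\G_0(6)$ and those elements of $\G_0(2)W_2$ that move $\infty$ modulo $3$. It contains $T$ and $W_2=\sm0&-1\\2&0\esm$, but not $W_2TW_2^{-1}$.
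\end{rmk}

\section{Proof of the replication formula for $J_{\G,n}(\tau)$}

Let $\G$ be of rational moonshine type. Define the set $E_r^{(d)}=\{(dx,dy):(x,y)\in E_r,\ d\mid\den x\}$ and the sums
$$S_r^{(d)}(n,\ell)=\sum_{(x,y)\in E_r^{(d)}}e(-nx-\ell y).$$
We write $K(n,\ell;k)$ for the classical Kloosterman sum. Selberg's identity \cite{Kuz} states that
\begin{equation}\label{sel}
K(n,\ell;k)=\sum_{t\mid(n,\ell,k)}t\,K(1,n\ell/t^2;k/t).
\end{equation}

\begin{lem}\label{klo}
For $d,n\geq1$ and $\ell\in\Z$, we have $S_r^{(d)}(n,\ell)=\sum_{t\mid(n,\ell)}t\,S_r^{(dt)}(1,n\ell/t^2)$.
\end{lem}

\begin{proof}
Distinct orbits in $E_r$ have disjoint images in $E_r^{(d)}$, because $\den(dx)=\den(x)/d$. So we may treat each set in Lemma \ref{orb} separately. A set of kind (a) contributes $K(n,b\ell;k/d)$ to $S_r^{(d)}(n,\ell)$ if $d\mid k$, and nothing otherwise. For it the claim is \eqref{sel}.

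For each $h\mid k$, a set of kind (b) contributes
$$\big((-1)^n+(-1)^\ell\big)K(n,b\ell;k/h)\ \text{ to }S_r^{(h)}(n,\ell),\qquad K(n,4b\ell;k/h)\ \text{ to }S_r^{(2h)}(n,\ell),$$
and there are no other contributions. For $d=2h$ the claim is again \eqref{sel}. For $d=h$ we separate odd and even $t$ and apply \eqref{sel} to each part. The right-hand side becomes
$$\big((-1)^{n\ell}-1+2\varepsilon\big)K(n,b\ell;k/h),$$
where $\varepsilon=1$ if $n$ and $\ell$ are both even, and $\varepsilon=0$ otherwise. The first factor equals $(-1)^n+(-1)^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
The set $\G^{(d)}$ lies in $\bigcup_{0\le j<d}\G_\infty V_d\G V_d^{-1}T^j$. So \eqref{NP} converges absolutely, by comparison with the Eisenstein series of $\G$. We first prove \eqref{repf} for the functions $F_n^{(d)}(\cdot,s)$ with $\re s>1$.

Let $\tau=u+iv$. Unfolding the double cosets gives
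$$F_n^{(d)}(\tau,s)=\Phi_s(n\tau)+\sum_{\ell\in\Z}e(\ell u)\sum_rS_r^{(d)}(n,\ell)\,\mathcal I(nd^2r,\ell,v),$$
where
$$\mathcal I(\rho,\ell,v)=\int_\R\Phi_s\left(\frac{-\rho}{w+iv}\right)e(-\ell w)\,dw .$$
A change of variable shows that $\mathcal I(\lambda\rho,\ell/\lambda,\lambda v)=\lambda\,\mathcal I(\rho,\ell,v)$ for $\lambda>0$.

The terms coming from $\G_\infty$ contribute $\sum_{h\mid(m,n)}h\,\Phi_s(mn\tau/h^2)$ to each side of \eqref{repf}. For the other terms we use the scaling rule with $\lambda=d^2/m$ on the left. The factors multiplying $e(\ell u)\mathcal I(mnr,\ell,v)$ on the two sides are then
$$\sum_{d\mid(m,\ell)}d\,S_r^{(d)}(n,m\ell/d^2)\qquad\text{and}\qquad\sum_{d\mid(m,n)}d\,S_r^{(d)}(mn/d^2,\ell).$$
By Lemma \ref{klo}, both are sums of terms $h\,S_r^{(h)}(1,mn\ell/h^2)$. The multiplicity of such a term is the number of factorizations $h=dt$ with
$$d\mid(m,\ell),\ t\mid(n,m\ell/d^2),\qquad\text{respectively}\qquad d\mid(m,n),\ t\mid(mn/d^2,\ell).$$
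For $\ell\neq0$, both numbers equal the coefficient of $\mathsf t_{mn|\ell|/h^2}$ in $\mathsf t_m\mathsf t_n\mathsf t_{|\ell|}$ in the classical Hecke algebra, normalized by $\mathsf t_a\mathsf t_b=\sum_{d\mid(a,b)}\mathsf t_{ab/d^2}$. For $\ell=0$ the conditions are the same as for $\ell=mn$. This proves the identity for $\re s>1$.

For $m>1$, the identity expresses $F_n^{(m)}(m\tau,s)$ through series with a smaller superscript and, if $m\mid n$, through $F_{n/m}^{(m)}$. By induction, $F_n^{(m)}(\tau,s)$ is a finite linear combination of functions $F_k^{(1)}(a\tau+x,s)$ with $a\in\Q_{>0}$ and $x\in\Q$, with coefficients independent of $s$. It therefore continues to $s=1$, where it is a harmonic Maass function on a congruence subgroup. The functions $q^{-n}$ obey the same recursion, so its principal part is $q^{-n}$. Putting $s=1$ in the identity and removing constant terms gives \eqref{repf}.
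\end{proof}

\section{Replicability and algebraic correspondences}

From now on $(X,P,q)$ is replicable. The genus is arbitrary unless we say otherwise. Put $H(m,n)=c(m,n)/m$ for $m,n\geq1$. If $a^{(d)}(n)$ denotes the coefficients of $f^{(d)}$, then $H(m,n)=\sum_{d\mid(m,n)}d^{-1}a^{(d)}(mn/d^2)$. This gives Norton's condition \cite{Nor1}:
\begin{equation}\label{nor}
H(m,n)\text{ depends only on $mn$ and $(m,n)$.}
\end{equation}

Let $A$ be the ring of meromorphic functions on $X$ with no pole outside $P$. Each $f\in A$ is a finite sum $\sum c_mJ_m=\sum c_mJ_m^+$. Conversely, $\bar\partial\sum c_mJ_m$ is an antiholomorphic differential, so $\sum c_mJ_m$ lies in $A$ as soon as $g$ linear conditions hold. The differential $\partial J_m$ is meromorphic on $X$, has no residues, and has expansion $dJ_m^+$.

Let $L=\bigcup_k\C((q^{1/k}))$ and $D=q\,d/dq$. Let $\cK$ be the algebraic closure of $\C(X)$ in $L$. The substitutions $\tau\mapsto a\tau+x$ with $a\in\Q_{>0}$ and $x\in\Q$ are automorphisms of $L$.

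Let $p$ be a prime, $b\geq0$ and $M=p^{b+2}$. For $p^b\,\|\,m$ we have
\begin{equation}\label{key}
\sum_{j\bmod M}e(-j/p)\Big(pJ_m^+(\tau+j/M)-J^+_{pm}(p\tau+pj/M)\Big)=0 .
\end{equation}
Indeed, the sum keeps only the exponents congruent to $p^{b+1}$ modulo $M$. These exclude the polar terms and have the form $pn$ with $p^b\,\|\,n$. For such $n$, \eqref{nor} gives $H(m,pn)=H(pm,n)$.

\begin{prop}\label{trans}
The field $\cK$ is stable under $\tau\mapsto\tau+x$ for every $x\in\Q$.
\end{prop}

\begin{proof}
Let $\delta:L\to L$ be any derivation that vanishes on $\C(X)$; it need not be continuous. In characteristic zero, an element killed by all such derivations lies in $\cK$. So it suffices to show that $\delta$ kills $f(\tau+x)$ for $f\in\C(X)$. As $\C(X)$ has transcendence degree one, there are $\xi(x),\tilde\xi(x)\in L$, depending on $x\in\Q/\Z$, such that
$$\delta\big(f(\tau+x)\big)=\xi(x)\,(Df)(\tau+x),\qquad\delta\big(f(p\tau+px)\big)=\tilde\xi(x)\,(Df)(p\tau+px)$$
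for all $f\in\C(X)$. We have $\xi(0)=0$.

Fix $x$, $p$ and $b$, and put $x_j=x+j/M$. For $p^b\,\|\,m$ define
$$u_m=\sum_{j\bmod M}e(-j/p)\Big(p\,\xi(x_j)(DJ_m^+)(\tau+x_j)-\tilde\xi(x_j)(DJ_{pm}^+)(p\tau+px_j)\Big).$$
Suppose that a finite sequence $(c_m)$, supported on such $m$, satisfies $\sum c_mJ_m\in A$ and $\sum c_mJ_{pm}\in A$. Take the corresponding combination of the identities \eqref{key} at $\tau+x$ and apply $\delta$. This gives $\sum c_mu_m=0$. We have imposed at most $2g$ linear conditions on $(c_m)$, so the $u_m$ span a finite-dimensional space over $\C$. In particular, their orders in $q$ are bounded below.

On the other hand, up to terms whose order is bounded below independently of $m$,
$$u_m=-pm\Big(e(-mx)A_mq^{-m}-e(-p^2mx)B_mq^{-p^2m}\Big).$$
Here $A_m,B_m\in L$ depend only on $m$ modulo $M$, and
$$A_m=\sum_{j\bmod M}e\big(-j(m+p^{b+1})/M\big)\,\xi(x_j).$$
Letting $m\to\infty$ in a residue class, we get first $B_m=0$ and then $A_m=0$. Summing over the classes $m$ with $p^b\,\|\,m$ gives
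$$p^2\sum_{p^2\mid j}\xi(x_j)=p\sum_{p\mid j}\xi(x_j).$$
Thus $\xi$ has the same mean on $(x+p^{-b}\Z)/\Z$ and on $(x+p^{-b-1}\Z)/\Z$. By induction on $b$, all these means equal $\xi(x)$. Hence $\xi$ is invariant under translation by every $p^{-b}$, and so $\xi=\xi(0)=0$.
\end{proof}

\begin{prop}\label{dil}
There are coprime integers $N_1,N_2>1$ such that $\tau\mapsto N_k\tau$ maps $\cK$ onto itself for $k=1,2$. Moreover, the parameter $q$ is convergent.
\end{prop}

\begin{proof}
If $q\in\cK$, then $\cK$ is the algebraic closure of $\C(q)$ and the first claim is clear. So suppose $q\notin\cK$. Let $\Omega=\cK\cdot Df$ for a nonconstant $f\in\C(X)$. We identify $\theta\in\Omega$ with the differential $\theta\,dq/q$ of $\cK$. The space $\Omega$ contains every $DJ_m^+$. By Proposition \ref{trans} it is stable under rational translations, hence under restricting the exponents of a Laurent series to a residue class.

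We claim that $q^k\notin\Omega$ for every integer $k\neq0$. An element of $\Omega$ is a meromorphic differential on some finite cover of $X$. The $\Q$-span $\Lambda\subset\C$ of its periods has finite dimension and does not depend on the cover. So $\Lambda$ is unchanged when a $\C$-automorphism of $\cK$ is applied to the differential. For $q^k$ this gives $e(kx)\Lambda=\Lambda$ for all $x\in\Q$, and hence $\Lambda=0$. Then the differential is exact and $q^k\in\cK$, a contradiction.

For every $M\ge1$ there is an $N>1$ prime to $M$ with $H(1,N)\neq0$. Otherwise the part of $DJ_1^+$ with exponents $\equiv-1\pmod{3M}$ would be $-q^{-1}$. For such an $N$, put
$$\theta=\sum_{n\geq1,\ (n,N)=1}nH(N,n)q^n=\sum_{n\geq1,\ (n,N)=1}nH(1,Nn)q^n\neq0 .$$
Then $N\theta(\tau)$ is obtained from $DJ_N^+$, and $N\theta(N\tau)$ from $DJ_1^+$, by restricting the exponents to residue classes. So both lie in $\Omega$. As $\theta$ is not a monomial, $h(\tau)=\theta(\tau+x)/\theta(\tau)$ is nonconstant for some $x\in\Q$. Both $h(\tau)$ and $h(N\tau)$ lie in $\cK$, and $\cK$ is the algebraic closure of the field generated over $\C$ by either one. Hence $\tau\mapsto N\tau$ maps $\cK$ onto itself. Taking $M=1$ and then $M=N_1$ proves the first claim.

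Finally, let $t=t(q)\in\C(X)$ be a uniformizer at $P$. Then $t(q^{N_1})=R(t(q))$ for a power series $R$ of order $N_1$, which is algebraic and hence convergent. By B\"ottcher's theorem \cite[\S9]{Mil}, there is a convergent local coordinate $w=w(t)$ with $w\circ R=w^{N_1}$. As a series in $q$ it satisfies $w(q^{N_1})=w(q)^{N_1}$, which forces $w$ to be a constant multiple of $q$.
\end{proof}

\section{Continuation of the local parameter}

Let $\phi$ be the inverse of the coordinate $q$, viewed as a function of $\tau$ with period $1$. Let $\cU=\{\im\tau>y_0\}$, with $y_0\geq-\infty$, be the largest such domain to which $\phi$ extends as a holomorphic map into $X$. Each $J_m^+$ is meromorphic on $\cU$, being a primitive of $\phi^*\partial J_m$.

We say that $\phi$ has {\it algebraic boundary} if $y_0$ is finite and, near each $\sigma\in\partial\cU$, the map $\phi$ is a holomorphic function of $(\tau-\sigma)^{1/\nu}$ for some $\nu\geq1$. In that case the set $\Sigma$ of points where $\nu=1$ is impossible is finite modulo $\Z$. It is nonempty because $\cU$ is maximal.

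By Puiseux's theorem, the boundary is algebraic if, for each $\sigma\in\partial\cU$, some nonconstant element of $\cK$ is meromorphic on $\cU$ and extends meromorphically to $\sigma$. Using $f(N_1^{\pm1}\tau)$ with $f\in\C(X)$, we see that
\begin{equation}\label{alg}
\text{$\phi$ has algebraic boundary if $y_0\neq0,-\infty$.}
\end{equation}

\begin{lem}\label{y0}
We have $y_0\leq0$.
\end{lem}

\begin{proof}
Suppose $y_0>0$, and take $\sigma\in\Sigma$ and $m\geq1$. Choose a prime $p\nmid m$ so large that $\sigma+j/p^2\notin\Sigma$ whenever $p^2\nmid j$. In \eqref{key} with $b=0$, every term other than $pJ_m^+(\tau)$ is meromorphic at $\sigma$. Hence so is $J_m^+$. It follows that $f\circ\phi$ is meromorphic at $\sigma$ for every $f\in A$. Since $A$ generates $\C(X)$, the map $\phi$ is holomorphic at $\sigma$, a contradiction.
\end{proof}

\begin{lem}\label{dual}
Let $z_i$ be finitely many distinct points of $X\setminus\{P\}$, and let $w_i,b_m\in\C$. Suppose that $\sum_m c_mb_m=\sum_i w_if(z_i)$ for all $f=\sum_{m\geq0}c_mJ_m\in A$. Then $\sum_{m\geq0}b_mq^m\,dq/q$ is the expansion of a meromorphic differential on $X$ whose only poles outside $P$ are simple poles at the $z_i$, with residues $-w_i$.
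\end{lem}

\begin{proof}
Taking $f=1$ gives $b_0=\sum w_i$. Subtract a differential of the third kind with residue $b_0$ at $P$ and residues $-w_i$ at the $z_i$. By the residue theorem, the difference $\omega\in\C[[q]]\,dq$ satisfies ${\rm Res}_P(f\omega)=0$ for all $f\in A$. By Serre duality for $H^1(X,\mathcal O)=\C((q))/(A+\C[[q]])$, it is the expansion of a holomorphic differential.
\end{proof}

\begin{prop}\label{noninj}
If $g\geq1$, then $\phi$ is not injective on $\cU/\Z$.
\end{prop}

\begin{proof}
Suppose it is. Then $\phi$ is injective on the disc $|q|<\rho=e^{-2\pi y_0}$. We have $\rho\geq1$ by Lemma \ref{y0}, and $\rho<\infty$ because $g\geq1$. Near $\partial\cU$, the values of $\phi$ avoid a neighborhood of $P$.

\smallskip
{\it Step 1: the boundary is algebraic.} By \eqref{alg} we may assume $y_0=0$. Let $F=f\circ\phi$ with $f\in A$ nonconstant. On $\{\tau\in\HH:|\tau|<1/2\}$, the function $F$ is bounded and takes each value at most $\deg f$ times. So its Dirichlet integral there is finite, and $yF'(iy)\to0$ as $y\to0^+$. In particular $F(iy)-F(iy/N_1)\to0$.

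By Proposition \ref{dil} there are irreducible polynomials $\Psi_k$ with $\Psi_k(F(\tau),F(\tau/N_k))=0$. We have $\Psi_1(w,w)\not\equiv0$, since $F(\tau/N_1)\not\equiv F(\tau)$. The cluster set of $F(iy)$ as $y\to0^+$ is connected and consists of roots of $\Psi_1(w,w)$. After subtracting a constant from $f$, we therefore have $F(iy)\to0$.

On any relatively compact domain in $\HH$, the functions $F(y\tau)/F(iy)$ with $y$ small have no zeros and take the value $1$ at most $\deg f$ times. Such a family is normal by Montel's theorem (see \cite{Sch}), and our functions equal $1$ at $\tau=i$. Hence the ratios $F(iy/N_k)/F(iy)$ stay bounded away from $0$ and $\infty$. Also, along some sequence $y\to0$, the functions converge to a zero-free function $G$ on $\HH$. By Hurwitz's theorem, $G$ is constant or finitely valent.

For small $y$, the value $F(iy/N_k)$ is given by a fixed Puiseux series in $F(iy)$, and the bound on the ratios shows that its leading exponent is $1$. So for a suitable $\nu$, a continuous branch $t(y)=F(iy)^{1/\nu}$ satisfies
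$$t(y/N_k)=R_k(t(y))\qquad(k=1,2),$$
where the $R_k$ are invertible holomorphic germs fixing $0$. They commute by the identity theorem. Put $\lambda_k=R_k'(0)$. Then $G^{1/\nu}(\tau/N_k)=\lambda_kG^{1/\nu}(\tau)$. Since $N_1$ and $N_2$ generate a dense subgroup of $\R_{>0}$, the function $\tau G'/G$ is constant. Thus $G^{1/\nu}=(\tau/i)^\beta$ and $\lambda_k=N_k^{-\beta}$ for some $\beta\in\C$. We have $\re\beta\geq0$ because $t(y)\to0$. A nonzero imaginary $\beta$ would make $G$ infinitely valent. Two cases remain.

If $\re\beta>0$, the Koenigs coordinate $\kappa$ of $R_1$ \cite[\S8]{Mil} also linearizes the commuting germ $R_2$. Then $y^{-\beta}\kappa(t(y))$ is invariant under both maps $y\mapsto y/N_k$, so it is constant. Hence $t(y)=\kappa^{-1}(cy^\beta)$.

If $\beta=0$, both germs are tangent to the identity, and $R_1$ is not the identity. Every orbit $t(y/N_1^j)$ tends to $0$ without reaching it. By the flower theorem and connectedness, $t(y)$ lies in a single attracting petal of $R_1$ for small $y$. Let $\kappa$ be a Fatou coordinate there \cite[\S10]{Mil}, so that $\kappa\circ R_1=\kappa+1$ and $\kappa^{-1}$ is defined on a right half-plane. By the uniqueness of Fatou coordinates, $\kappa\circ R_2-\kappa$ is constant. So $y\frac{d}{dy}\kappa(t(y))$ is invariant under both dilations, and it is constant. Hence $t(y)=\kappa^{-1}(c-\log y/\log N_1)$.

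In both cases the formula, with $y=\tau/i$, continues $F$ holomorphically across a real interval $(0,\epsilon)$. The translates $F(\tau+x)$, $x\in\Q$, lie in $\cK$. So the boundary is algebraic.

\smallskip
{\it Step 2: there is no branch point.} Take $\sigma\in\Sigma$ and a real number $a$ with $\sigma+a\notin\Sigma$. Let $\mathcal C$ be a circle of small radius $\epsilon$ about $\sigma$, starting at $\tau_1=\sigma+i\epsilon$. Continuing $\phi$ along $\mathcal C$ gives a path in $X\setminus\{P\}$ from $z_1=\phi(\tau_1)$ to a point $z_2$. By avoiding countably many $\epsilon$, we arrange that $z_2\neq z_1$ and that no image of $\mathcal C$ under a rational affine map meets $\Sigma$.

Let $b_m$ be the increment of $J_m^+$ along $\mathcal C$. Then $\sum c_mb_m=f(z_2)-f(z_1)$ for $f=\sum c_mJ_m\in A$. Lemma \ref{dual} and the injectivity of $\phi$ give
\begin{equation}\label{bm}
b_m=q_2^{-m}-q_1^{-m}+o(|q_1|^{-m}).
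\end{equation}
Here $q_i$ is the preimage of $z_i$ in the disc $|q|<\rho$, and the first term is absent if $z_2$ has no preimage.

For a prime $p$, \eqref{nor} shows that $J_p^+(\tau)-\sum_{j\bmod p}J_1^+((\tau+j)/p)$ is a series in $q^p$. So it is invariant under $\tau\mapsto\tau+k/p$. Choose $k$ with $|k/p-a|\le1/p$, and continue this identity along $\mathcal C$. For large $p$, the term $J_p^+(\tau+k/p)$ has increment zero. Hence $b_p$ is a signed sum of increments of $J_1^+$ along $2p$ circles of radius $\epsilon/p$. Only circles that enclose a point of $\Sigma$ contribute. If $y_0<0$, there are none for large $p$. If $y_0=0$, there are at most $2|\Sigma/\Z|$ of them, and their contributions are bounded. In either case $b_p=O(\rho^{-p})$.

By \eqref{bm}, the point $q_2$ exists and $(q_1/q_2)^p\to1$ along the primes. So $q_1/q_2=e(\vartheta)$ with $\vartheta$ real. By Vinogradov's theorem that $p\vartheta$ is equidistributed modulo $1$ for irrational $\vartheta$, the number $\vartheta$ is rational. It must then be an integer. Thus $z_1=z_2$, a contradiction.
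\end{proof}

\section{Generating function of $J_n^+(\tau)$ and the converse theorems}

Let $Z=\{(\sigma,\tau)\in\cU^2:\phi(\sigma)=\phi(\tau)\}$. This is a closed analytic curve, stable under $\Z^2$, with no horizontal or vertical component. By a {\it patch} we mean the graph $C=\{(\psi(\tau),\tau)\}$ of a nonconstant holomorphic function $\psi$ on a disc, assumed relatively compact in $\cU^2$. It is {\it straight} if $\psi$ is affine with real slope. For $\lambda>0$ put
$$C^\lambda=\{(\lambda\sigma,\tau/\lambda):(\sigma,\tau)\in C\},\qquad E(C)=\{v\in(\R/\Z)^2:\ C+v\subset Z\}.$$

\begin{lem}\label{flow}
Suppose that $C^{\lambda_k}+v_k\subset Z$ for a sequence of distinct pairs $(\lambda_k,v_k)\in\R_{>0}\times(\R/\Z)^2$ with $\lambda_k\to1$. Then $C$ is straight, or $\psi(\tau)=x-r/(\tau-y)$ with $x,y\in\R$ and $r\in\C^\times$. If all $\lambda_k=1$, then $C$ is straight.
\end{lem}

\begin{proof}
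We may assume that representatives of the $v_k$ converge to some $v\in\R^2$. Then $C'=C+v$ lies in $Z$. We can write $C^{\lambda_k}+v_k=g_kC'$, where
$$g_k(\sigma,\tau)=(\lambda_k\sigma+a_k,\ \tau/\lambda_k+b_k)$$
and the real vectors $(\log\lambda_k,a_k,b_k)$ are eventually nonzero and tend to $0$. Near a general point of $C'$, the curve $Z$ coincides with $C'$. So $g_k$ preserves $C'$ there for large $k$. Normalize these vectors and pass to a limit. We obtain a nonzero vector field $(c\sigma+a)\partial_\sigma+(b-c\tau)\partial_\tau$ tangent to $C'$, with $a,b,c\in\R$, and $c=0$ if all $\lambda_k=1$. Its integral curves give the stated forms.
\end{proof}

Thus $E(C)$ is finite when $C$ is not straight. We then denote its counting measure by $\mu_C$. Let $p$ be a prime, and let $\ell$ be $1$ or a different prime. Let $[p,\ell]$ be the map $(x,y)\mapsto(px,\ell y)$ on $(\R/\Z)^2$. Let $\varpi$ be the finitely supported signed measure on $(\R/\Z)^2$ whose Fourier coefficient at $(m,n)$ is $1$ if $mn$ is prime to $p\ell$, and $0$ otherwise. By inclusion and exclusion, every atom of $\varpi-\delta_0$ is $O(1/p_0)$, where $p_0$ is the least prime factor of $p\ell$ and $\delta_0$ is the unit mass at $0$.

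\begin{lem}\label{meas}
Put $\lambda=p/\ell$. If $C$ and $C^\lambda$ are patches that are not straight, then
$$\varpi*\big([p,\ell]_*\mu_C-[\ell,p]_*\mu_{C^\lambda}\big)=0 .$$
\end{lem}

\begin{proof}
Consider the generating function $\cE(\sigma,\tau)=\sum_{m\geq1}J_m^+(\tau)e(m\sigma)$. We exclude the countably many $\tau$ for which $\phi(\tau)$ is $P$ or a critical value of $\phi$. By Lemma \ref{dual}, $2\pi i\,\cE(\cdot,\tau)$ is meromorphic on $\cU$. Its residue at $\sigma$ is $n_P(\sigma)-1_Z(\sigma,\tau)$, where $n_P(\sigma)$ is the multiplicity of $\sigma$ in $\phi^*P$. Put
$$\cE_{p,\ell}(\sigma,\tau)=\frac1p\sum_{i\bmod p}\ \sum_{j\bmod\ell}\cE\Big(\frac{\sigma+i}p,\frac{\tau+j}\ell\Big)=\sum_{m\geq1}J_{pm}^+|U_\ell^*(\tau)\,e(m\sigma),$$
and define $\cE_{\ell,p}$ in the same way. For $mn$ prime to $p\ell$, the coefficient of $e(m\sigma+n\tau)$ in $\cE_{p,\ell}$ is $p\ell mH(pm,\ell n)$ if $n>0$, and $0$ if $n<0$. By \eqref{nor}, $\cE_{\ell,p}$ has the same coefficient. Hence $\varpi*(\cE_{p,\ell}-\cE_{\ell,p})=0$ for $\sigma,\tau\in p\,\cU\cap\ell\,\cU$.

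Now take residues in $\sigma$. The terms involving $n_P$ do not depend on $\tau$, so $\varpi$ kills them. For $\tau$ outside a countable set we obtain
$$\varpi*(\chi_{p,\ell}-\chi_{\ell,p})=0,\qquad\text{where}\quad\chi_{p,\ell}(\sigma,\tau)=\sum_{i,j}1_Z\Big(\frac{\sigma+i}p,\frac{\tau+j}\ell\Big).$$
Fix $v\in\R^2$ and evaluate this at $(p\sigma_0,\ell\tau_0)+v$ with $(\sigma_0,\tau_0)\in C$. For each fixed $w\in\R^2$, we have $1_Z((\sigma_0,\tau_0)+w)=1_{E(C)}(w)$ at all but countably many points of $C$, and similarly for $C^\lambda$. So a general choice of $(\sigma_0,\tau_0)$ shows that the measure in the statement has mass zero at $v$.
\end{proof}

\begin{prop}\label{mob}
Let $g\geq1$. Then $\cU=\HH$, and the fibers of $\phi$ are the orbits of a discrete group $\G\subset{\rm PSL}_2(\R)$. The stabilizer of $\infty$ in $\G$ is $\G_\infty$, and $\G\neq\G_\infty$.
\end{prop}

\begin{proof}
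Let $C\subset Z$ be a patch, the graph of $\psi$. Suppose first that it is straight. Then $\phi\circ\psi=\phi$ on $\cU\cap\psi^{-1}\cU$. If the slope is positive, then $\psi\in\G_\infty$, because $\phi$ is injective modulo $\Z$ for large $\im\tau$. If the slope is negative, then $\phi$ extends to a nonconstant holomorphic map from the $q$-sphere to $X$. This is impossible for $g\geq1$.

Suppose next that $C$ is not straight. Let $p\neq\ell$ be large primes with $\lambda=p/\ell$ close to $1$, so that $C^\lambda$ is a patch. As $0\in E(C)$, the mass of $\varpi*[p,\ell]_*\mu_C$ at $0$ is at least $1-O(|E(C)|/p_0)>0$. By Lemma \ref{meas}, $E(C^\lambda)$ is not empty. Such ratios $\lambda$ accumulate at $1$, so Lemma \ref{flow} gives $\psi(\tau)=x-r/(\tau-y)$ with $x,y\in\R$.

Again $\phi\circ\psi=\phi$ on the nonempty connected set $\cU\cap\psi^{-1}\cU$. If $y_0<0$, then $\phi(\tau)=\phi(\psi(\tau+n))\to\phi(x)$ as $n\to\infty$, and $\phi$ would be constant. So $y_0=0$ by Lemma \ref{y0}. If $r\notin\R$, then $\psi^{-1}\HH$ is a half-plane containing a real half-line. Then $\phi$ would extend across this half-line, and by periodicity across $\R$, contrary to the maximality of $\cU$. If $r<0$, then $\HH\cap\psi^{-1}\HH$ is empty. Hence $r>0$ and $\psi\in{\rm PSL}_2(\R)$.

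Every component of $Z$ contains a patch, and by Proposition \ref{noninj} some patch in $Z$ is not straight. So $\cU=\HH$, and $Z$ is the union of the graphs of the elements of $\G=\{\g\in{\rm PSL}_2(\R):\phi\circ\g=\phi\}$. This group is discrete because the fibers of $\phi$ are, and it has the stated properties.
\end{proof}

\begin{prop}\label{cong}
Let $g$ be arbitrary. If the conclusion of Proposition \ref{mob} holds, then $\G$ is of rational moonshine type.
\end{prop}

\begin{proof}
Fix $r>0$ and a patch $C$ of the curve $\sigma\tau=-r$. Then $E(C)=E(C^p)=E_r$. Let $\mu$ be the counting measure of $E_r$, and put $\mu_p=[p,1]_*\mu-[1,p]_*\mu$. Lemma \ref{meas} with $\ell=1$ gives $\mu_p=(\delta_0-\varpi)*\mu_p$. The atoms on the left are integers, and those on the right are $O(|E_r|/p)$. So $\mu_p=0$ for all large primes $p$.

Both projections of the finite set $E_r$ are therefore stable under multiplication by $p$, and so they lie in $\Q/\Z$. For large $p$, the equation $\mu_p=0$ now says that $E_r$ is stable under $(x,y)\mapsto(px,p^{-1}y)$. Dirichlet's theorem on primes in progressions gives \eqref{R}. In particular, the infinite orbit $\G\infty$ lies in $\mathbb P^1(\Q)$, and hence $\G\subset{\rm PGL}_2(\Q)^+$.

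Take $\g=[x,y,r]\in\G$. The parabolic element $\delta=\g T\g^{-1}$ fixes $x\in\Q$. By Proposition \ref{trans}, the functions $f\circ\phi\circ T^{-x}$ with $f\in\C(X)$ are algebraic over $\C(X)$, so each has a finite $\G$-orbit. Applying this to generators of $\C(X)$, we find $k\geq1$ such that $\delta^k$ fixes $\phi\circ T^{-x}$. Then $T^{-x}\delta^kT^x$ is a rational parabolic element of $\G$ fixing $0$. So $\sm1&0\\N&1\esm\in\G$ for some integer $N\geq1$.

For each nonzero multiple $c$ of $N$, the group $\G$ thus contains $\sm1&0\\c&1\esm=[1/c,-1/c,1/c^2]$. Applying \eqref{R} with $u\equiv a\pmod c$, we see that it contains every $\sm a&b\\c&d\esm=[a/c,-d/c,1/c^2]$ in $\G_0(N)$. Hence $\G\supset\G_0(N)$, and Proposition \ref{rat} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fuchs}]
Theorem \ref{rep} shows that (1) implies (2). Taking holomorphic parts in \eqref{repf} with $n=1$ shows that (2) implies (3). Under (3), $\phi$ is the quotient map $\HH\to X(\G)$, which does not extend beyond $\HH$. So Proposition \ref{cong} gives (1).
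\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
The triples attached to groups of rational moonshine type are replicable by Theorem \ref{rep}. Conversely, let $(X,P,q)$ be replicable with $g\geq1$. By Propositions \ref{dil}, \ref{mob} and \ref{cong}, $\phi$ induces an injective holomorphic map $\G\backslash\HH\to X$, where $\G$ is of rational moonshine type. Being injective, this map extends over the finitely many cusps to an isomorphism $X(\G)\to X$. By construction it sends $\infty$ to $P$ and pulls $q$ back to $e(\tau)$.
\end{proof}

\end{document}
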